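\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exm}[thm]{Example}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\DeclareMathOperator{\ex}{ex}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\title{Codegree Tur\'an density of short tight cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hypergraph, Tur\'an density, codegree, tight cycle, hypergraph limit}
\subjclass[2020]{05C35, 05C65}

\begin{document}

\begin{abstract}
Let $H_n$ be a $3$-graph on $n$ vertices, and let $\delta_2(H_n)$ be the largest integer $D$ such that every pair of vertices lies in at least $D$ edges.
The codegree Tur\'an density $\pi_2(F)$ of a $3$-graph $F$ is the limit of the maximum of $\delta_2(H_n)/n$ over all $F$-free $H_n$.
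Let $C_r$ be the tight cycle on $r$ vertices.
We prove that $\pi_2(C_5)=\pi_2(C_7)=1/3$.
Hence $\pi_2(C_r)=1/3$ for every $r\ge5$ not divisible by $3$, which was previously known for $r\ge 10$.
This determines $\pi_2$ for every tight cycle except the tetrahedron $C_4$.
The proof uses no computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} consists of a finite vertex set and a family of its $k$-subsets, called edges.
We write $H_n$ for a $k$-graph with $n$ vertices.
For $0\le \ell<k$, its \emph{minimum $\ell$-degree} $\delta_\ell(H_n)$ is the minimum, over all $\ell$-sets of vertices, of the number of edges containing that set.
Let $\ex_\ell(n,F)$ be the maximum of $\delta_\ell(H_n)$ over all $H_n$ with no copy of $F$.
The \emph{$\ell$-degree Tur\'an density} of $F$ is
\[
\pi_\ell(F)=\lim_{n\to\infty}\frac{\ex_\ell(n,F)}{\binom{n}{k-\ell}}.
\]
It was introduced by Mubayi and Zhao~\cite{MZ} for $\ell=k-1$, where it is called the \emph{codegree Tur\'an density}, and by Lo and Markstr\"om~\cite{LM} in general.
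These papers show that the limit exists, and that it does not change when $F$ is replaced by its \emph{blow-up} $F(s)$, in which each vertex is replaced by $s$ copies.
They also show that, for $\ell\ge2$, the densities of families of $k$-graphs are dense in $[0,1)$.
See~\cite{GPRS,LZ} for recent answers to the question of which values occur.

Much less is known about the density of a given small $k$-graph, even for $k=3$.
Mubayi~\cite{Mu} proved that the Fano plane has codegree Tur\'an density $1/2$.
Falgas-Ravry, Marchant, Pikhurko and Vaughan~\cite{FMPV} proved that $\pi_2(F_{3,2})=1/3$, where $F_{3,2}=\{123,124,125,345\}$.
Falgas-Ravry, Pikhurko, Vaughan and Volec~\cite{FPVV} proved that $\pi_2(K_4^3-e)=1/4$.
The last two results rely on flag algebra computations.
The conjecture of Czygrinow and Nagle~\cite{CN} that $\pi_2(K_4^3)=1/2$ is open.

\subsection{Tight cycles}

For $r\ge4$, the \emph{tight cycle} $C_r$ is the $3$-graph with vertex set $\mathbb{Z}_r$ and edges $\{i,i+1,i+2\}$.
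Thus $C_4=K_4^3$.
If $3$ divides $r$, then $C_r$ lies in a blow-up of an edge, so $\pi_2(C_r)=0$.
For all other $r$, the following known construction (see~\cite{BCL,PSS}) gives $\pi_2(C_r)\ge1/3$.

\begin{exm}\label{exm:mod3}
Label $n$ vertices by $0$, $1$ and $2$ as evenly as possible, and let a triple be an edge if its labels have sum $1$ modulo $3$.
Every pair lies in at least $\lfloor n/3\rfloor-2$ edges.
Summing over the edges of a copy of $C_r$ counts each label three times, so such a copy exists only if $3$ divides $r$.
\end{exm}

Using flag algebras, Balogh, Clemen and Lidick\'y~\cite{BCL} showed that $\pi_2(C_5)\le0.3993$.
Piga, Sanhueza-Matamala and Schacht~\cite{PSS} proved that Example~\ref{exm:mod3} is asymptotically optimal for $r\in\{10,13,16\}$ and for all $r\ge19$ not divisible by $3$.
Ma~\cite{Ma} added $r=11$, and with it $r=14$ and $r=17$.
To our knowledge, the lengths $4$, $5$, $7$ and $8$ have remained open.
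We settle the last three.

\begin{thm}\label{thm:main}
For $r\in\{5,7\}$, we have $\pi_2(C_r)=1/3$.
\end{thm}

Going twice around one edge shows that $C_{r+3}\subseteq C_r(2)$, so $\pi_2(C_{r+3})\le\pi_2(C_r)$.
Hence Theorem~\ref{thm:main} also gives a new proof for the longer cycles.

\begin{cor}
Let $r\ge5$. Then $\pi_2(C_r)=0$ if $3$ divides $r$, and $\pi_2(C_r)=1/3$ otherwise.
\end{cor}

The proof applies the codegree condition to pairs of vertices with almost the same link, which we call twins.
Write $x\to y$ if $y$ forms an edge with $x$ and a twin of $x$.
If $x\to y$ in Example~\ref{exm:mod3}, then the three label classes are the out-neighbourhood of $x$, the in-neighbourhood of $x$, and the neighbourhood of the pair $xy$.
We would like to find three such disjoint sets in every $C_r$-free $3$-graph.
In a random construction, however, the links of two vertices may agree only in distribution.
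We therefore pass to a hypergraph limit, where the relation $x\to y$ is replaced by a weighted digraph for each pair $(x,y)$, and disjointness is replaced by an inequality.

Pairs within one class also determine the minimum degree in the constructions of~\cite{LM,MZ}.
Our use of Ramsey's theorem to make pairs behave alike is in the spirit of work on uniform Tur\'an densities by Reiher, R\"odl and Schacht~\cite{RRS} and by Lamaison~\cite{Lam}.
We use throughout that two vertices at distance two in $C_r$ lie in only one edge.
This fails for $r=4$, and we obtain nothing new about the Czygrinow--Nagle conjecture.

The limit objects are set up in the next section.
We prove the upper bound in Theorem~\ref{thm:main} for $r=5$ in Section~\ref{sec:5} and for $r=7$ in Section~\ref{sec:7}.

\section{Limits}\label{sec:limits}

All sets and functions are measurable, and statements about them are understood up to null sets.
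We write $|X|$ for the Lebesgue measure of $X$.
An integral with no stated domain or differential is taken over all free variables, each ranging over $[0,1]$.

A \emph{hypergraphon} is a function $W:[0,1]^6\to[0,1]$ such that
\[
W(x,y,z;a,b,c)=W(y,x,z;a,c,b)=W(x,z,y;b,a,c).
\]
Here $x,y,z$ represent vertices, and $a,b,c$ are attached to the pairs $xy$, $xz$ and $yz$, respectively.
For a $3$-graph $F$, take a variable $x_i$ for each vertex and a variable $u_{ij}$ for each unordered pair, and set
\[
t(F,W)=\int\prod_{ijk\in E(F)}W(x_i,x_j,x_k;u_{ij},u_{ik},u_{jk}).
\]
Let $t(F,H_n)$ be the probability that a random map $V(F)\to V(H_n)$ sends every edge to an edge.
We need the following theorem; see also~\cite{Zh}.

\begin{thm}[Elek and Szegedy~\cite{ES}]\label{thm:ES}
Every sequence of $3$-graphs $H_n$ with $n\to\infty$ has a subsequence for which there is a hypergraphon $W$ with $t(F,H_n)\to t(F,W)$ for all $3$-graphs $F$.
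\end{thm}

Let $\Omega=[0,1]^2$.
For $X\subseteq\Omega$, put $X[y]=\{a:(y,a)\in X\}$.
For $p=(y,a)$ and $q=(z,b)$ in $\Omega$, define
\[
L_x(p,q;c)=W(x,y,z;a,b,c)\qquad\text{and}\qquad G_x(p,q)=\int L_x(p,q;c)\,dc.
\]
The symmetric function $G_x$ plays the role of the link graph of $x$.
The neighbourhood of a pair is described by
\[
K_{x,x',u}(y,a,a')=W(x,x',y;u,a,a').
\]
By the symmetry of $W$,
\begin{equation}\label{eqn:sym}
K_{z,z',c}(x,b,b')=L_x((z,b),(z',b');c).
\end{equation}

\begin{lma}\label{lma:limit}
Let $F$ be a $3$-graph and $d=\pi_2(F)$.
There is a hypergraphon $W$ with $t(F,W)=0$ such that, for almost all $x,x',u$ and $p$,
\begin{equation}\label{eqn:deg}
\int K_{x,x',u}\ge d\qquad\text{and}\qquad\int_\Omega G_x(p,q)\,dq\ge d.
\end{equation}
\end{lma}

\begin{proof}
Apply Theorem~\ref{thm:ES} to $F$-free $3$-graphs with $\delta_2(H_n)\ge(d-o(1))n$.
Almost all maps $V(F)\to V(H_n)$ are injective, so $t(F,W)=0$.
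Let $F_m$ consist of $m$ edges through a common pair.
Then $t(F_m,H_n)$ is the $m$th moment of the normalized degree of a random pair, and $t(F_m,W)$ is the $m$th moment of $\int K_{x,x',u}$ for random $x,x',u$.
For random variables in $[0,1]$, convergence of moments implies convergence in distribution.
This gives the first inequality.
The second is the same statement with $p=(x',u)$.
\end{proof}

Let $\cK$ be the set of functions $A:[0,1]^3\to[0,1]$, with the weak topology of $L^2$.
For $A\in\cK$, we regard $A(y,\cdot,\cdot)$ as a weighted digraph on $[0,1]$ for each $y$.
Define
\[
A^+(y,a)=\int A(y,a,a')\,da'\qquad\text{and}\qquad A^-(y,a')=\int A(y,a,a')\,da.
\]
The \emph{tails} and \emph{heads} of $A$ are the subsets $T=\{A^+>0\}$ and $H=\{A^->0\}$ of $\Omega$.
We always write
\[
B=T\cap H\qquad\text{and}\qquad U=T\cup H.
\]
Note that $A(y,\cdot,\cdot)$ vanishes outside $T[y]\times H[y]$.
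Disjoint subsets of $[0,1]$ have product of measure at most $1/4$, so
\begin{equation}\label{eqn:B}
\int A>1/4\quad\text{implies}\quad |B|>0.
\end{equation}

Finally, let $\lambda_n$ be the distribution of two independent uniform points of a uniformly chosen dyadic interval of length $2^{-n}$.
It is absolutely continuous, and both its marginals are uniform.

\begin{fact}\label{fact:analysis}
\begin{enumerate}[\rm(a)]
\item The space $\cK$ and the space of functions $\Omega\to[0,1]$ are compact and metrizable in the weak topology.
On the latter space, the map $(f,g)\mapsto\int f(p)M(p,q)g(q)$ is jointly continuous for each bounded function $M$.
\item If $g$ is a bounded measurable map from $[0,1]$ to a separable Banach space, then $\int\|g(z)-g(z')\|\,d\lambda_n(z,z')\to0$.
\end{enumerate}
\end{fact}

The continuity in (a) holds because the operator with kernel $M$ is compact.
Part (b) is clear for dyadic step functions, and these are dense in $L^1$.

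\section{Theorem~\ref{thm:main} for $r=5$}\label{sec:5}

Suppose that $d=\pi_2(C_5)>1/3$, and let $W$ be given by Lemma~\ref{lma:limit}.
We first choose a vertex $x$ whose link contains many pairs of twins.
Set
\[
\iota_n(x)=\int L_x((z,b),(z',b');c)\,db\,db'\,dc\,d\lambda_n(z,z').
\]
By~\eqref{eqn:sym} and~\eqref{eqn:deg}, we have $\int\iota_n(x)\,dx\ge d$.
Since $0\le\iota_n\le1$, Fatou's lemma shows that
\begin{equation}\label{eqn:iota}
\limsup_{n\to\infty}\iota_n(x)\ge d
\end{equation}
for a set of $x$ of positive measure.
Since $L^1$ is separable, almost every $x$ has the property that
\[
X_i=\{x':\|L_{x'}-L_x\|_1<1/i\}
\]
has positive measure for all $i\in\mathbb{N}$.
Fix $x$ with these two properties such that the second inequality in~\eqref{eqn:deg} holds for almost all $p$.
Write $L=L_x$ and $G=G_x$.

Next we choose twins of $x$.
Pick $x_i\in X_i$ and $u_{ij}\in[0,1]$ uniformly and independently, and set $A_{ij}=K_{x_i,x_j,u_{ij}}$ for $i<j$.
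Any finitely many of these choices have an absolutely continuous joint distribution.
So we may fix an outcome in which $\int A_{ij}\ge d$ for all $i<j$, and in which the following holds.
\begin{itemize}
\item[($\dagger$)] The integral defining $t(C_5,W)$ remains zero if some vertex variables are set equal to $x_i$ with distinct indices $i$, and the pair variables between them are set equal to the corresponding $u_{ij}$.
\end{itemize}
For $i<j<k$, define
\begin{align*}
f_{ijk}(y,a)&=\int A_{jk}(y,a,a')A_{ik}(y,a'',a')\,da'\,da'',\\
g_{ijk}(z,b)&=\int A_{ij}(z,b',b)A_{ik}(z,b',b'')\,db'\,db''.
\end{align*}
The triples $(A_{ij},f_{ijk},g_{ijk})$ lie in a compact metrizable space.
Apply Ramsey's theorem to finer and finer finite partitions of this space, and take a diagonal subsequence of the $x_i$.
We may then assume that, in the weak topology,
\[
A_{ij}\to A,\qquad f_{ijk}\to f,\qquad g_{ijk}\to g
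\]
as $i\to\infty$, uniformly in $k>j>i$.
Clearly $\int A\ge d$.
Let $T$, $H$, $B$ and $U$ be the sets associated with $A$.

\begin{clm}\label{clm:TH}
The function $G$ vanishes on $T\times H$ and on $H\times T$.
\end{clm}

\begin{proof}[Proof of claim]
Applying ($\dagger$) to the cycle $x_ix_kyx_jz$ gives
\[
\int f_{ijk}(p)G_{x_j}(p,q)g_{ijk}(q)=0.
\]
Since $G_{x_j}\to G$ in $L^1$, Fact~\ref{fact:analysis}(a) yields $\int f(p)G(p,q)g(q)=0$.
As $G$ is symmetric, it is enough to show that $f>0$ on $T$ and $g>0$ on $H$.

Let $Y\subseteq T$ have positive measure, and put
\[
\phi_{ik}(y,a')=\int\one_Y(y,a)A_{ik}(y,a,a')\,da.
\]
Then $\langle\phi_{ik},\phi_{jk}\rangle\le\int_Yf_{ijk}$ for $i<j<k$, and $\int\phi_{ik}\to\int_YA^+>0$.
For a set $I$ of $m$ indices smaller than $k$, the Cauchy--Schwarz inequality gives
\[
\Big(\frac1m\sum_{i\in I}\int\phi_{ik}\Big)^2
\le\Big\|\frac1m\sum_{i\in I}\phi_{ik}\Big\|_2^2
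\le\frac1m+\max_{i,j\in I,\ i<j}\int_Yf_{ijk}.
\]
Letting first $\min I$ and then $m$ tend to infinity, we get $\int_Yf\ge(\int_YA^+)^2>0$.
Hence $f>0$ on $T$.

For $Y\subseteq H$, put $\psi_{ij}(z,b')=\int A_{ij}(z,b',b)\one_Y(z,b)\,db$.
Then $\langle\psi_{ij},\psi_{ik}\rangle\le\int_Yg_{ijk}$.
Averaging over $m$ indices $j>i$ in the same way gives $\int_Yg\ge(\int_YA^-)^2$.
Hence $g>0$ on $H$.
\end{proof}

For $\omega=(z,z',c)$, write $M_\omega(b,b')=L((z,b),(z',b');c)$.
For $p\in\Omega$, set
\begin{align*}
\Phi_\omega(p)&=\int M_\omega(b,b')\,G(p,(z,b))\,db\,db',\\
\Phi'_\omega(p)&=\int M_\omega(b,b')\,G(p,(z',b'))\,db\,db'.
\end{align*}

\begin{clm}\label{clm:Phi}
We have $A(y,a,a')\,\Phi_\omega(y,a)\,\Phi'_\omega(y,a')=0$ for almost all $y,a,a',\omega$.
\end{clm}

\begin{proof}[Proof of claim]
Define $\Phi^{(i)}$ and $\Phi'^{(i)}$ in the same way, with $x_i$ in place of $x$.
Applying ($\dagger$) to the cycle $z'zx_iyx_j$ gives
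\[
\int A_{ij}(y,a,a')\,\Phi^{(i)}_\omega(y,a)\,\Phi'^{(j)}_\omega(y,a')=0.
\]
The first factor converges weakly, and the other two converge in $L^1$.
All three are bounded, so we may pass to the limit.
\end{proof}

An \emph{$m$-clique} is a tuple $(y,a_1,\dots,a_m)$ with all $a_i\in B[y]$ such that
\[
A(y,a_i,a_j)+A(y,a_j,a_i)>0\quad\text{for all }i\ne j.
\]
Call $m$ \emph{admissible} if the $m$-cliques form a set of positive measure.
By~\eqref{eqn:B}, $m=1$ is admissible.
Let $\rho$ be the supremum of $1-1/m$ over all admissible $m$.
Define
\[
\beta(y)=|B[y]|,\quad\theta(y)=|T[y]|-\beta(y),\quad\eta(y)=|H[y]|-\beta(y),\quad\mu(y)=|U[y]|,
\]
and set $Q=\int(\mu^2-\theta^2-\eta^2)$.
Note that $\mu=\beta+\theta+\eta$ and $Q\le|U|$.

By Tur\'an's theorem, the integral of $A(y,\cdot,\cdot)$ over $B[y]^2$ is at most $\rho\beta(y)^2$ for almost all $y$.
Since $\mu^2-\theta^2-\eta^2=\beta^2+2\beta(\theta+\eta)+2\theta\eta$, it follows that
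\begin{equation}\label{eqn:out}
d\le\int A\le\int\big(\rho\beta^2+\beta(\theta+\eta)+\theta\eta\big)\le\max\{\rho,1/2\}\,Q.
\end{equation}

\begin{clm}\label{clm:in}
We have $d+Q+\rho d\le1$.
\end{clm}

\begin{proof}[Proof of claim]
Let $m$ be admissible.
By Fubini's theorem, we can fix an $m$-clique such that the points $p_i=(y,a_i)$ have the following properties.
\begin{enumerate}[\rm(i)]
\item For each $i$, we have $\int_\Omega G(p_i,q)\,dq\ge d$.
\item For each $i$, the function $G(p_i,\cdot)$ vanishes on $U$.
\item For almost every $\omega$, at most one $i$ satisfies both $\Phi_\omega(p_i)>0$ and $\Phi'_\omega(p_i)>0$.
\end{enumerate}
Here (ii) follows from Claim~\ref{clm:TH}, as $p_i\in T\cap H$, and (iii) follows from Claim~\ref{clm:Phi}.
Let $\xi_i(z)$ be the measure of the set of $b\notin U[z]$ with $G(p_i,(z,b))=0$.
By (i) and (ii),
\begin{equation}\label{eqn:xi}
\int\xi_i\le1-d-|U|.
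\end{equation}

Given $\omega=(z,z',c)$, let $S$ be the set of $b$ with $\int M_\omega(b,b')\,db'>0$, and let $S'$ be the set of $b'$ with $\int M_\omega(b,b')\,db>0$.
Put
\[
\gamma(\omega)=\min\{|S\setminus U[z]|,\ |S'\setminus U[z']|\}.
\]
If $\Phi_\omega(p_i)=0$, then $G(p_i,(z,b))=0$ for almost all $b\in S$, so $\xi_i(z)\ge\gamma(\omega)$.
Similarly, $\Phi'_\omega(p_i)=0$ implies $\xi_i(z')\ge\gamma(\omega)$.
Thus (iii) gives
\begin{equation}\label{eqn:gamma}
\Big(1-\frac1m\Big)\gamma(\omega)\le\frac1m\sum_{i=1}^m\max\{\xi_i(z),\xi_i(z')\}.
\end{equation}

We now bound $\int M_\omega$ in terms of $\gamma(\omega)$.
Suppose that $\gamma(\omega)=|S\setminus U[z]|$; the other case is symmetric.
The pairs $(b,b')$ with $b\notin U[z]$ contribute at most $\gamma(\omega)$.
Those with $b\in U[z]$ and $b'\notin U[z']$ contribute at most $\mu(z)(1-\mu(z'))$.
By Claim~\ref{clm:TH}, a pair in $U[z]\times U[z']$ contributes only if $(z,b)$ and $(z',b')$ both lie in $T\setminus H$ or both lie in $H\setminus T$.
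Therefore, in either case,
\begin{equation}\label{eqn:M}
\int M_\omega\le\gamma(\omega)+\max\{\mu(z),\mu(z')\}-\mu(z)\mu(z')+\theta(z)\theta(z')+\eta(z)\eta(z').
\end{equation}

Average~\eqref{eqn:gamma} and~\eqref{eqn:M} with $(z,z')$ distributed as $\lambda_n$ and $c$ uniform.
The left side of~\eqref{eqn:M} has average $\iota_n(x)$.
By Fact~\ref{fact:analysis}(b), replacing $z'$ by $z$ in the functions $\xi_i$, $\mu$, $\theta$ and $\eta$ changes the averages by $o(1)$.
Using~\eqref{eqn:iota} and~\eqref{eqn:xi}, we obtain
\[
\Big(1-\frac1m\Big)(d-|U|+Q)\le1-d-|U|.
\]
Since $|U|\ge Q$, this implies $d+Q+(1-1/m)d\le1$.
Taking the supremum over admissible $m$ proves the claim.
\end{proof}

If $\rho\le1/2$, then $Q\ge2d$ by~\eqref{eqn:out}.
Otherwise,~\eqref{eqn:out} gives $Q+\rho d\ge(1/\rho+\rho)d\ge2d$.
In both cases, Claim~\ref{clm:in} yields $3d\le1$, a contradiction.
Hence $\pi_2(C_5)\le1/3$.\qed

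\section{Proof of Theorem~\ref{thm:main} for $r=7$}\label{sec:7}

Suppose that $d=\pi_2(C_7)>1/3$, and let $W$ be given by Lemma~\ref{lma:limit}.
This time we shall compare the links of different vertices, so we need a limit of twins at every vertex simultaneously.

Let $\nu_n$ be the distribution of $(x,K_{x,x',u})$, where $(x,x')$ is distributed as $\lambda_n$ and $u$ is uniform.
Since $[0,1]\times\cK$ is compact and metrizable, a subsequence of the $\nu_n$ converges weakly to a probability measure $\nu$.
The first marginal of $\nu$ is uniform.
By~\eqref{eqn:deg}, we have $\int A\ge d$ for $\nu$-almost all $(x,A)$.

\begin{lma}\label{lma:transfer}
Let $\Psi(x,x',x'',A)\ge0$ be bounded, measurable, and continuous in $A\in\cK$.
Suppose that, for some map $g$ as in Fact~\ref{fact:analysis}{\rm(b)},
\[
|\Psi(x,x',x'',A)-\Psi(x,x,x,A)|\le\|g(x)-g(x')\|+\|g(x)-g(x'')\|.
\]
If $\Psi(x,x',x'',K_{x,x',u})=0$ for almost all $x,x',x'',u$, then $\Psi(x,x,x,A)=0$ for $\nu$-almost all $(x,A)$.
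\end{lma}

\begin{proof}
Choose $x,x',x''$ independently from a random dyadic interval of length $2^{-n}$.
Their joint distribution is absolutely continuous, so Fact~\ref{fact:analysis}(b) gives $\int\Psi(x,x,x,A)\,d\nu_n\to0$.
The map $x\mapsto\Psi(x,x,x,\cdot)$ takes values in the separable Banach space $C(\cK)$, and can be approximated in $L^1$ by continuous maps.
All of $\nu_n$ and $\nu$ have the same first marginal.
Hence weak convergence implies that $\int\Psi(x,x,x,A)\,d\nu=0$.
\end{proof}

From now on, $\bx=(x,A)$ and $\bz=(z,A')$ are independent with distribution $\nu$, and $\E$ denotes expectation.
We represent each element of $\cK$ by the upper limit of its dyadic averages, so that all the sets below are jointly measurable.
Let $T_\bx$, $H_\bx$, $B_\bx$ and $U_\bx$ be the sets associated with $A$.
Define
\[
e_\bx(q)=\int_{B_\bx}G_x(p,q)\,dp\qquad\text{and}\qquad N_\bx=\{q\in\Omega:e_\bx(q)>0\}.
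\]
Thus $N_\bx$ is the neighbourhood of $B_\bx$ in the link of $x$.
By~\eqref{eqn:B} and~\eqref{eqn:deg}, we have $|B_\bx|>0$ and $|N_\bx|\ge d$.

\begin{clm}\label{clm:walk}
Let $(X,Y)$ be one of $(T,H)$, $(H,T)$ and $(N,N)$.
Almost surely,
\begin{enumerate}[\rm(a)]
\item $G_x$ vanishes on $X_\bx\times Y_\bx$;
\item $A'(x,\cdot,\cdot)$ vanishes on $X_\bx[z]\times Y_\bx[z]$.
\end{enumerate}
Moreover, $N_\bx$ is disjoint from $U_\bx$.
\end{clm}

\begin{proof}[Proof of claim]
For $p=(y,a)$ and $q=(v,b)$, let
\[
J_{x,x''}(p,q)=\int L_x(p,(v,b');c)\,L_{x''}((y,a'),q;c)\,da'\,db'\,dc.
\]
Define
\[
\Psi(x,x',x'',A)=\int_{\Omega^4}A^-(p)\,J_{x',x''}(p,q)\,G_{x''}(q,q')\,J_{x,x''}(p',q')\,A^+(p').
\]
When $A=K_{x,x',u}$, this is the integral defining $t(C_7,W)$ for the cycle $xx'yvx''v'y'$, with $x,x',x''$ and the variable $u$ of the pair $xx'$ held fixed.
Here $y,v,v',y'$ are the first coordinates of $p,q,q',p'$.
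So it vanishes for almost all $x,x',x'',u$.
By Fact~\ref{fact:analysis}(a), $\Psi$ is continuous in $A$.
Lemma~\ref{lma:transfer}, with $g(x)=3L_x\in L^1$, shows that $\Psi(x,x,x,A)=0$ almost surely.

At almost every point where $L_x(p,q;c)>0$, the integrals of $L_x$ over the second coordinate of $p$ and over the second coordinate of $q$ are both positive.
Hence $J_{x,x}>0$ almost everywhere that $G_x>0$, and therefore
\begin{equation}\label{eqn:walk}
\int_{\Omega^4}\one_{H_\bx}(p)\,G_x(p,q)\,G_x(q,q')\,G_x(q',p')\,\one_{T_\bx}(p')=0.
\end{equation}
Since $B_\bx=T_\bx\cap H_\bx$, this shows that $G_x$ vanishes on $N_\bx\times N_\bx$.
If $G_x$ did not vanish on $H_\bx\times T_\bx$, then the walks alternating between $H_\bx$ and $T_\bx$ would make~\eqref{eqn:walk} positive.
This proves (a).
It follows that $G_x$ vanishes on $B_\bx\times U_\bx$, so $N_\bx$ is disjoint from $U_\bx$.

For (b), define
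\[
\Psi(z,z',z'',A')=\E_\bx\int\one_{X_\bx}(z,b)\,\one_{Y_\bx}(z',b')\,A'(x,b,b')\,db\,db'.
\]
This is continuous in $A'$.
By (a) and~\eqref{eqn:sym}, it vanishes at $A'=K_{z,z',u}$ for almost all $z,z',u$.
Now apply Lemma~\ref{lma:transfer}, taking $g(z)$ to be the function $(\bx,b)\mapsto\one_{Y_\bx}(z,b)$ in $L^1$.
\end{proof}

Given $\bx$ and $\bz$, we abbreviate $T_\bx[z]$ to $T$ and $T_\bz[x]$ to $T'$, and likewise for $H$, $B$, $U$ and $N$.
These are subsets of $[0,1]$.
Set
\[
I=\begin{cases}N\cap B'&\text{if }|B'\setminus N|>0,\\ \emptyset&\text{otherwise,}\end{cases}
\]
and define $I'\subseteq N'\cap B$ by exchanging $\bx$ and $\bz$.
Write $s=|I|$ and $s'=|I'|$, and put
\[
\alpha=\int A(z,\cdot,\cdot)\qquad\text{and}\qquad\alpha'=\int A'(x,\cdot,\cdot).
\]
Each of $\alpha$, $\alpha'$ and $|N|$ has expectation at least $d$.
The next claim shows that their sum exceeds $1$ only if $s>0$.

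\begin{clm}\label{clm:fibre}
Almost surely,
\[
\alpha+\alpha'+|N|+\big(|T||H|-|B|^2\big)\le1+s-(s+s')^2.
\]
\end{clm}

\begin{proof}[Proof of claim]
The function $A(z,\cdot,\cdot)$ vanishes outside $T\times H$.
By Claim~\ref{clm:walk}(b) with $\bx$ and $\bz$ exchanged, it also vanishes on $I'\times I'\subseteq T\times H$.
So $\alpha\le|T||H|-s'^2$.

Next, $A'(x,\cdot,\cdot)$ vanishes on the following sets.
\begin{enumerate}[\rm(i)]
\item The set $(T\times H)\cup(H\times T)$, of measure $2|T||H|-|B|^2$.
\item The set $N\times N$, of measure $|N|^2$.
\item The set $(I\times I')\cup(I'\times I)$, of measure $2ss'$.
\item At least one of $(b,b')$ and $(b',b)$, for each $b\in N\setminus I$ and $b'\notin N$. This accounts for measure at least $(|N|-s)(1-|N|)$.
\end{enumerate}
Indeed, (i) and (ii) come from Claim~\ref{clm:walk}(b).
For (iii), note that $I'\subseteq N'$ is disjoint from $U'$.
For (iv), the definition of $I$ ensures that one of $b$ and $b'$ lies outside $B'$, so its row or its column in $A'(x,\cdot,\cdot)$ is zero.

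The four sets are pairwise disjoint, because $I\subseteq N$, $I'\subseteq U$ and $N\cap U=\emptyset$.
Since $s\le|N|$, we have
\[
|N|^2+(|N|-s)(1-|N|)=|N|-s+s|N|\ge|N|-s+s^2.
\]
Thus $\alpha'\le1-2|T||H|+|B|^2-2ss'-|N|+s-s^2$.
Adding the bounds on $\alpha$ and $\alpha'$ proves the claim.
\end{proof}

Let $\sigma(\bx)=|N_\bx|-d\ge0$.
We now show that a point of $I$ has few neighbours in $B_\bx$ unless $\sigma(\bz)$ is large.

\begin{clm}\label{clm:surplus}
Almost surely, $e_\bx(z,b)\le\sigma(\bz)$ for almost all $b\in I$.
\end{clm}

\begin{proof}[Proof of claim]
We may assume that $|B'\setminus N|>0$.
Put $\Lambda=\int|B_\bx[y]|\,|N_\bz[y]|\,dy$.
If $b\in B'$, then the definition of $N_\bz$ shows that $W(x,y,z;a,b,c)$ vanishes unless $(y,c)\in N_\bz$.
Hence $e_\bx(z,b)\le\Lambda$ for almost all $b\in B'$.

If $b'\in B'\setminus N$, then $W(x,y,z;a,b',c)$ vanishes unless both $(y,c)\in N_\bz$ and $(y,a)\notin B_\bx$.
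Applying~\eqref{eqn:deg} to a typical such $b'$ gives $d\le|N_\bz|-\Lambda$.
So $\Lambda\le\sigma(\bz)$, as required.
\end{proof}

It remains to combine Claims~\ref{clm:fibre} and~\ref{clm:surplus}.
Define
\[
\kappa(\bx)=\max\{0,\ d-|B_\bx|\}\qquad\text{and}\qquad\tau=\sigma+\kappa.
\]
For fixed $\bx$, we have $\E_\bz|T||H|\ge\int A\ge d$ and $\E_\bz|B|^2\le|B_\bx|$.
Also $|T||H|\ge|B|^2$, so $\E_\bz(|T||H|-|B|^2)\ge\kappa(\bx)$.
Take expectations in Claim~\ref{clm:fibre}.
Since $\E s=\E s'$ and $3d>1$, we get
\begin{equation}\label{eqn:global}
\E\tau<\E\Big[\frac{s+s'}{2}-(s+s')^2\Big].
\end{equation}

Set $w(\bx,\bz)=s$ if $s+s'\le1/4$, and $w(\bx,\bz)=s/(4(s+s'))$ otherwise.
Then $w(\bx,\bz)\le s$, and
\[
\overline{w}:=w(\bx,\bz)+w(\bz,\bx)=\min\{s+s',1/4\}.
\]
Let $w^+(\bx)=\E_\bz w(\bx,\bz)$ and $w^-(\bx)=\E_\bz w(\bz,\bx)$, so that $w^++w^-\le1/4$.
The function $h\mapsto h/2-h^2$ attains its maximum at $h=1/4$.
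Hence~\eqref{eqn:global} implies $\E\tau<\E w^+-\E\overline{w}^2$.
Writing $D=\max\{0,w^+-\tau\}$ and $D'=\max\{0,\tau-w^+\}$, this becomes
\begin{equation}\label{eqn:D}
\E\overline{w}^2+\E D'<\E D.
\end{equation}

On the other hand, $e_\bx$ is at most $|B_\bx|$ everywhere and vanishes outside $N_\bx$.
Apply Claim~\ref{clm:surplus} on a subset of $I$ of measure $w(\bx,\bz)$.
Together with~\eqref{eqn:deg}, this gives
\[
d|B_\bx|\le\int_\Omega e_\bx\le\big(|N_\bx|-w^+(\bx)\big)|B_\bx|+\E_\bz\big[w(\bx,\bz)\sigma(\bz)\big].
\]
Since $\sigma\le\tau$, it follows that
\[
|B_\bx|\big(w^+(\bx)-\sigma(\bx)\big)\le\E_\bz\big[w(\bx,\bz)\tau(\bz)\big].
\]
Suppose that $D(\bx)>0$.
Then $0<w^+-\sigma\le1/4<d$ at $\bx$, and $|B_\bx|\ge d-\kappa$.
So the left side is at least $d(w^+-\sigma)-d\kappa=dD(\bx)$.
Therefore, whether or not $D(\bx)>0$,
\[
dD(\bx)\le\E_\bz\big[w(\bx,\bz)\tau(\bz)\big].
\]

Finally, take the expectation over $\bx$.
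We have $\tau\le w^++D'$ and $w^-\le1/4$.
By the Cauchy--Schwarz inequality, we also have $w^-w^+\le(w^-+w^+)^2/4\le\E_\bz\overline{w}^2/4$.
Thus
\[
d\,\E D\le\E[w^-\tau]\le\E[w^-w^+]+\frac14\E D'\le\frac14\big(\E\overline{w}^2+\E D'\big)<\frac14\E D,
\]
where the last step uses~\eqref{eqn:D}.
This is impossible, as $d>1/4$ and $\E D\ge0$.
Hence $\pi_2(C_7)\le1/3$.
Together with Section~\ref{sec:5} and Example~\ref{exm:mod3}, this completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
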